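\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Cr}{C^*_{\rm r}\Gamma}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Embedding complexity and mapping degree]{Embedding complexity, mapping degree
and the strong Novikov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian and Yu proved the rational strong Novikov conjecture for countable groups that
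coarsely embed with finite complexity into an $\ell^2$-sum of Banach spaces with
Property $(H)$. We give a short proof of their theorem in its full generality. The proof
computes the degree of a map into a finite-dimensional sphere in two ways. It needs no
proper coefficient algebra, no infinite-dimensional Bott element and no deformation of
group actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Yu \cite{Y} and Skandalis--Tu--Yu \cite{STY}, a coarse embedding of a
countable group into Hilbert space forces the strong Novikov conjecture for that group.
Kasparov and Yu \cite{KY} replaced Hilbert space by any Banach space with Property $(H)$.
Tian and Yu \cite{TY} recently treated infinite sums of such spaces, under a summability
condition on the embedding. Their targets include $\bigoplus_{p}\ell^{2p}(\mathbb N)$,
into which every countable group coarsely embeds \cite{BG}.

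Our aim is to give a short proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{TY}}]\label{main}
Suppose that a countable discrete group $\Gamma$ has a coarse embedding with finite
complexity into an $\ell^2$-sum $\bigoplus_{p=1}^\infty\mathscr X_p$ of Banach spaces
with Property $(H)$. Then the higher index map
\[
\mu:K_*(B\Gamma)\longrightarrow K_*(\Cr)
\]
is rationally injective.
\end{thm}

We recall the terms in the statement, writing $S(\cdot)$ for unit spheres. A real Banach
space $\mathscr X$ has \emph{Property $(H)$} if there is a uniformly continuous map
$\phi:S(\mathscr X)\to S(\mathscr H)$, with $\mathscr H$ a real Hilbert space, that
restricts to homeomorphisms $S(V_n)\to S(W_n)$. Here $(V_n)$ and $(W_n)$ are increasing
sequences of finite-dimensional subspaces with dense union in $\mathscr X$ and
$\mathscr H$ respectively. We give $\Gamma$ a proper left-invariant metric $d$. The
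right-invariant convention of \cite{TY} is converted to this one by $g\mapsto g^{-1}$.

\begin{defn}[{\cite[Definition 1.2]{TY}}]\label{fc}
Let each $\mathscr X_p$ have Property $(H)$, with map $\phi_p$. We call
$h=(h_p):\Gamma\to\bigoplus_p\mathscr X_p$ a \emph{coarse embedding with finite
complexity} if, for some functions $\rho_p^\pm:[0,\infty)\to[0,\infty)$ and some
$p_0\geq0$,
\begin{itemize}
\item[(1)] $\rho_p^-(d(g,g'))\leq\|h_p(g)-h_p(g')\|\leq\rho_p^+(d(g,g'))$ for all
$g,g'$ and $p$;
\item[(2)] $\sum_p\rho_p^-(t)^2\to\infty$ as $t\to\infty$; and
\item[(3)] $\phi_p$ is Lipschitz for $p>p_0$, and
$\sum_{p>p_0}(\Lip(\phi_p)+1)^2\rho_p^+(t)^2<\infty$ for all $t>0$.
\end{itemize}
\end{defn}

The argument in \cite{TY} builds a proper $\Gamma$-$C^*$-algebra out of
infinite-dimensional Clifford algebras, and proves that a Bott map is injective by
deforming the action on an enlarged algebra. It also invokes the Baum--Connes isomorphism
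for proper coefficients and $KK$-theory with real coefficients. We use none of these, and
no result of \cite{TY} or \cite{KY}. Instead, we represent a multiple of a non-torsion
class of $K_*(B\Gamma)$ by a closed manifold $M\to B\Gamma$. We then study compactly
supported maps
\[
F:\tM\times_\Gamma\tY\longrightarrow S^{\dim M+\dim Y}
\]
that vary slowly along $\tM$, where $\tY$ is a $\Gamma$-cover of an open subset $Y$ of a
Euclidean space.

The first step is to produce such a map of nonzero degree (Proposition \ref{exist}). The
embedding gives a family of coarsely embedded copies of $\Gamma$, parametrized by a
manifold $N$, and $Y$ is a finite-dimensional slice of a large neighbourhood of these
copies. The map $F$ has two components. One is the rescaled Property $(H)$ map, which
varies slowly by condition (3). The other factors through a projection of $\tY$ to a Rips
complex, which exists by condition (2). This component is constant along $\tM$, so it
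needs no estimate at all, and we are free to choose it by rational algebraic topology.
Torsion in $\Gamma$ and the lack of a finite model for $B\Gamma$ are both dealt with in
this choice.

The second step is to show that, if the higher index of $M$ vanishes, then every
sufficiently slowly varying $F$ has degree zero (Proposition \ref{vanish}). This holds for
every countable group, and follows from the naturality of the index pairing.

Both steps have predecessors. The second is a form of the enlargeability obstruction of
Gromov and Lawson \cite{GL}, for families as in the Lipschitz cohomology of Connes, Gromov
and Moscovici \cite{CGM}; see also \cite{D2,EM}, and \cite{HKRS} for the reduced
$C^*$-algebra. Its proof uses a sequence algebra in the manner of Hanke and Schick
\cite{HS}. The closest precedent for the first step is Dranishnikov's theorem \cite{D1}
that a uniformly contractible manifold of bounded geometry which coarsely embeds into
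Hilbert space is stably hyperspherical. The idea of pulling back Bott elements by a
Property $(H)$ map is due to Kasparov and Yu \cite{KY}. Our family of embeddings
\eqref{s} is a finite version of the weighted cocycle in \cite[Section 3]{TY}, which in
turn descends from \cite{H,STY}. What we add is the construction of $Y$ and $F$ for an
arbitrary rational homology class of $\Gamma$.

Section 2 reduces the hypothesis to one inequality. Section 3 constructs the manifold $N$.
Sections 4 and 5 carry out the two steps above, and Section 6 combines them. The classical
facts that we quote are stated in Section 7.

\section{Homogeneous extensions of Property $(H)$ maps}

This section contains all the Banach space geometry that we need. We work with two norms,
one for the lower bound on the embedding and one for the upper bound. A norm on a space
$E$ is extended to $E^q$ as an $\ell^2$-sum, and a map on $E$ is extended coordinatewise.

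\begin{lem}\label{banach}
Under the hypothesis of Theorem \ref{main}, there exist an increasing union
$E=\bigcup_nV_n$ of finite-dimensional real vector spaces, norms
$\|\cdot\|\leq\|\cdot\|_+$ on $E$, a map $h:\Gamma\to E$, and a map $\Phi$ from $E$ to a
real Hilbert space, such that:
\begin{itemize}
\item[(1)] $\sup_{\gamma\in\Gamma}\|h(\gamma g)-h(\gamma g')\|_+<\infty$ for all
$g,g'\in\Gamma$;
\item[(2)] the set $\{g^{-1}g' : \|h(g)-h(g')\|<R\}$ is finite for every $R>0$;
\item[(3)] $\|\Phi(v)\|=\|v\|$, and $\Phi$ maps each $V_n$ homeomorphically onto a linear
subspace $W_n$;
\item[(4)] for every $\delta>0$ there is $C_\delta$ such that, for all $q\geq1$ and
$v,w\in E^q$,
\[
\|\Phi(v)-\Phi(w)\|\leq\delta\|v\|+C_\delta\|v-w\|_+ .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $V_{p,n}\subseteq\mathscr X_p$ be the subspaces given by Property $(H)$, and put
$V_n=\bigoplus_{p\leq n}V_{p,n}$. Set $\ell_p=1$ for $p\leq p_0$ and
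$\ell_p=\Lip(\phi_p)+1$ for $p>p_0$. Define
\[
\|v\|^2=\sum_p\|v_p\|^2,\qquad \|v\|_+^2=\sum_p\ell_p^2\|v_p\|^2,\qquad
\Phi(v)=\big(\Phi_p(v_p)\big)_p,
\]
where $\Phi_p(v)=\|v\|\phi_p(v/\|v\|)$ and $\Phi_p(0)=0$. Then (3) holds.

Translate the given embedding so that it vanishes at the identity. By Definition
\ref{fc}, it satisfies (1) and (2), and its values have finite $\|\cdot\|_+$-norm. Any
vector of finite $\|\cdot\|_+$-norm is a $\|\cdot\|_+$-limit of vectors of $E$. We may
therefore move each value into $E$ by at most $1$ in this norm, which preserves (1) and
(2).

Given $\delta>0$, there is $C\geq1$ such that
$\|\phi_p(a)-\phi_p(a')\|\leq\delta+C\ell_p\|a-a'\|$ for all $p$ and all unit vectors
$a,a'$. This is clear for $p>p_0$, and the finitely many other $\phi_p$ are bounded and
uniformly continuous. Nonzero vectors $v,w\in\mathscr X_p$ satisfy
$\big\|\frac{v}{\|v\|}-\frac{w}{\|w\|}\big\|\leq2\|v-w\|/\|v\|$, so
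\begin{align*}
\|\Phi_p(v)-\Phi_p(w)\|
&\leq\|v\|\,\Big\|\phi_p\Big(\frac v{\|v\|}\Big)-\phi_p\Big(\frac w{\|w\|}\Big)\Big\|
+\|v-w\|\\
&\leq\delta\|v\|+3C\ell_p\|v-w\|.
\end{align*}
The final bound is trivial if $v$ or $w$ is zero. Minkowski's inequality, applied over
all $p$ and all $q$ coordinates, gives (4) with $C_\delta=3C$.
\end{proof}

\section{The parameter space associated to a Rips complex}

We begin with notation for the rest of the paper. A \emph{$\Gamma$-cover}
$\widetilde X\to X$ is a principal $\Gamma$-bundle, with $\Gamma$ acting on the left. We
identify maps on $X$ with invariant maps on $\widetilde X$, and write $\times_\Gamma$ for
the quotient of a product by the diagonal action. A \emph{chart system}
$(c_i,g_i)_{i=1}^q$ consists of continuous functions $c_i:X\to[0,1]$ with
$\sum_ic_i^2=1$, and locally constant equivariant $\Gamma$-valued maps $g_i$, each defined
on the preimage of a neighbourhood of the support of $c_i$. A $\Gamma$-cover of a manifold
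has a chart system as soon as it is trivial over each member of a finite open cover.

A map into a pointed sphere is \emph{compactly supported} if it equals the base point
outside a compact set. Such a map has a degree whenever its domain is an oriented manifold
of the same dimension as the sphere. The degree is invariant under compactly supported
homotopies.

Throughout Sections 3--5 we fix a map
\[
f:M=M_k\sqcup M_{k-2}\sqcup\cdots\longrightarrow B\Gamma ,
\]
where $M_j$ is a closed, smooth, stably framed $j$-manifold and $M_k\neq\emptyset$. Let
$\tM$ be the induced $\Gamma$-cover, and let $\Delta$ be the simplicial complex of all
finite subsets of $\Gamma$. Triangulate $M$, send the vertices of $\tM$ equivariantly to
$\Gamma$, and extend to a simplicial map
\[
\iota:\tM\longrightarrow\Delta .
\]
For a finite symmetric set $T\subseteq\Gamma$ containing the identity, the \emph{Rips
complex} $P_T\subseteq\Delta$ consists of the simplices whose vertices satisfy
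$g^{-1}g'\in T$ pairwise. It is locally finite and finite-dimensional, and $\Gamma$ acts
on it properly and cocompactly.

\begin{lem}\label{param}
Suppose that $f_*[M_k]\neq0$ in $H_k(B\Gamma;\Q)$, and let $P$ be a Rips complex
containing $\iota(\tM)$. Then there exist an open set $N\subseteq\R^m$ with $k+m$ odd, a
$\Gamma$-cover $\tN$ with a chart system, and a compactly supported continuous map
\[
\theta:P\times_\Gamma\tN\longrightarrow S^{k+m}=\R^{k+m}\cup\{\infty\}
\]
such that $\theta\circ(\iota\times1)$ has nonzero degree on $\tM_k\times_\Gamma\tN$.
\end{lem}

\begin{proof}
We use oriented cellular chains and cochains with rational coefficients. Simplices of
$\Delta$ have finite stabilizers, so the chain complex of $\Delta$ is a projective
resolution of $\Q$ over $\Q\Gamma$. Its invariant cochains therefore compute
$H^*(B\Gamma;\Q)$, and $\iota$ induces $f^*$. Choose an invariant $k$-cocycle $\omega$ on
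$\Delta$ with $\langle\iota^*\omega,[M_k]\rangle\neq0$.

Let $D=\dim P$, and take the $(D+1)$-skeleton of a countable simplicial model of
$B\Gamma$. It is homotopy equivalent to the mapping telescope of an exhaustion by finite
subcomplexes. This telescope is locally finite and finite-dimensional, so it embeds as a
closed subpolyhedron of some $\R^m$ with $k+m$ odd. Let $N$ be an open regular
neighbourhood of it. The induced $\Gamma$-cover $\tN$ has no reduced homology in degrees
at most $D$.

Triangulate $N$, and write $C_c^*$ for finitely supported cochains. Summation over the
positively oriented $m$-simplices is a surjective invariant chain map
$I:C_c^*(\tN)\to\Q$, where $\Q$ is placed in degree $m$. By Poincar\'e duality,
$H_c^j(\tN)\cong H_{m-j}(\tN)$, so $\ker I$ has no cohomology in degrees $\geq m-D$. The
complex $C_c^*(P)$ consists of projective $\Q\Gamma$-modules in degrees $0,\dots,D$. Hence
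$C_c^*(P)\otimes_\Gamma\ker I$ has no cohomology in degrees $\geq m$, and
\[
1\otimes I:\ C_c^*(P)\otimes_\Gamma C_c^*(\tN)\longrightarrow C_c^*(P)\otimes_\Gamma\Q
\]
is surjective on cohomology in total degree $k+m$. Summing over translates identifies the
source with $C_c^*(P\times_\Gamma\tN)$. It identifies the target with the invariant
cochains on $P$, shifted by $m$, and $1\otimes I$ with integration over $\tN$. Thus there
is a finitely supported $(k+m)$-cocycle $\vartheta$ on $P\times_\Gamma\tN$ whose integral
over $\tN$ is invariantly cohomologous to $\omega|_P$. It follows that
\[
\big\langle(\iota\times1)^*\vartheta,\,[\tM_k\times_\Gamma\tN]\big\rangle
=\pm\langle\iota^*\omega,[M_k]\rangle\neq0 .
\]

The cell complex $P\times_\Gamma\tN$ is locally finite, so $\vartheta$ vanishes on a
subcomplex containing all but finitely many cells. Collapse this subcomplex and apply Fact
\ref{serre}. We obtain a compactly supported map $\theta$ that pulls the generator back to
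a nonzero multiple of $[\vartheta]$, so $\theta\circ(\iota\times1)$ has nonzero degree.
Finally, replace $N$ by a relatively compact open subset that contains the projection of
the support of $\theta$. The degree is unchanged, and $\tN$ now has a chart system.
\end{proof}

\section{Slowly varying maps of nonzero degree}

We now combine Lemmas \ref{banach} and \ref{param} to construct the maps described in the
introduction. From here on, $S^n$ is the unit sphere of $\R\oplus\R^n$, with base point
$*=(1,0)$.

\begin{defn}
A \emph{test map} is a compactly supported continuous map
\[
F:\tM\times_\Gamma\tY\longrightarrow S^{k+l},
\]
where $\tY$ is a $\Gamma$-cover of an open set $Y\subseteq\R^l$ and $k+l$ is odd. We write
$\deg F$ for its degree on $\tM_k\times_\Gamma\tY$. For a compact set $L\subseteq\tM$, we
say that $F$ has \emph{$(L,\epsilon)$-variation} if
\[
\|F(x,y)-F(x',y)\|\leq\epsilon\qquad\text{for all }x,x'\in L\text{ and }y\in\tY .
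\]
\end{defn}

\begin{prop}\label{exist}
Suppose that $\Gamma$ satisfies the hypothesis of Theorem \ref{main} and that
$f_*[M_k]\neq0$ in $H_k(B\Gamma;\Q)$. Then for every compact $L\subseteq\tM$ and every
$\epsilon>0$, there is a test map of nonzero degree with $(L,\epsilon)$-variation.
\end{prop}

\begin{proof}
\emph{Step 1: the scale.} Take $E$, $h$ and $\Phi$ from Lemma \ref{banach}. Enlarge $L$ so
that $\Gamma L=\tM$, and let $A\subseteq\Gamma$ be a finite set whose convex hull contains
$\iota(L)$. Put
\[
b=\sup\big\{\|h(\gamma g)-h(\gamma g')\|_+ : \gamma\in\Gamma,\ g,g'\in A\big\}<\infty,
\qquad \delta=\frac{\epsilon}{2\pi},
\]
and choose $R>b$ with $C_\delta b\leq\delta R$. Let $P=P_T$, where
\[
T=\{g^{-1}g' : \|h(g)-h(g')\|<4R\}.
\]
Since $b<R$, we have $\iota(\tM)\subseteq P$. Take $\tN$, $\theta$ and a chart system
$(c_i,g_i)_{i=1}^q$ from Lemma \ref{param}. Adding a zero function if necessary, we assume
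that $q$ is even.

\emph{Step 2: a family of embeddings.} For $z\in\tN$, let $s_z:\Delta\to E^q$ be the
affine map given on vertices by
\begin{equation}\label{s}
s_z(g)=\Big(c_i(z)\,h\big(g_i(z)^{-1}g\big)\Big)_{i=1}^q .
\end{equation}
Then $s_{\gamma z}(\gamma g)=s_z(g)$. Because $\sum_ic_i^2=1$,
\begin{align}
&\|s_z(\zeta)-s_z(\zeta')\|_+\leq b
&&\text{if $\zeta,\zeta'$ lie in the convex hull of some $\gamma A$},\label{upper}\\
&\|s_z(g)-s_z(g')\|\geq4R&&\text{if $g^{-1}g'\notin T$}.\label{lower}
\end{align}
Put $s(x,z)=s_z(\iota(x))$. This is an invariant continuous map on $\tM\times\tN$, and
locally it takes values in some $V_n^q$.

Let $\Lambda$ be the set of $(x,z)\in\tM\times\tN$ such that $\theta(\zeta,z)\neq\infty$
for some $\zeta$ lying in a common closed simplex of $P$ with $\iota(x)$. For $x\in L$,
such points $\zeta$ lie in a fixed finite subcomplex. As $\theta$ is compactly supported
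and the action on $P$ is proper, the corresponding points $z$ lie in a fixed compact set.
So $\Lambda$ is relatively compact modulo $\Gamma$, and we can choose $n$ with
\[
s(\Lambda)\subseteq V:=V_n^q .
\]
Put $W=W_n^q$, and note that $\dim V=\dim W$ is even.

\emph{Step 3: the space $Y$.} For $(z,v)\in\tN\times V$ and $g\in\Gamma$, set
\[
\tau_g(z,v)=\max\{0,\ 2R-\|v-s_z(g)\|\}.
\]
Let $\tY\subseteq\tN\times V$ be the open set where some $\tau_g$ is positive. It is
invariant under the action of $\Gamma$ on the first factor. Its quotient $Y$ is open in
$\R^m\times V\cong\R^l$, and $k+l$ is odd. By \eqref{lower}, the elements $g$ with
$\tau_g(z,v)>0$ span a simplex of $P$. We therefore have an equivariant map
\[
r:\tY\longrightarrow P,\qquad r(z,v)=\frac{\sum_g\tau_g(z,v)\,g}{\sum_g\tau_g(z,v)} .
\]
It is continuous, since only the finitely many $g\in g_0T$ contribute on the open set
where $\tau_{g_0}>0$.

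Suppose that $v\in V$ and $\|v-s(x,z)\|\leq R$. By \eqref{upper}, $\tau_g(z,v)>0$ for
every $g$ in the support of $\iota(x)$. Hence $(z,v)\in\tY$, and the segment
\[
r_t=(1-t)\,r(z,v)+t\,\iota(x),\qquad t\in[0,1],
\]
lies in one simplex of $P$.

\emph{Step 4: the test map.} For a real Hilbert space $H$, define
$\kappa:H\cup\{\infty\}\to S(\R\oplus H)$ by
\[
\kappa(\xi)=\Big(-\cos(\pi\|\xi\|),\ \sin(\pi\|\xi\|)\frac{\xi}{\|\xi\|}\Big)
\quad\text{if }\|\xi\|\leq1,
\]
with $\kappa(0)=(-1,0)$, and by $\kappa(\xi)=*$ otherwise. This map is $\pi$-Lipschitz on
$H$, and carries the open unit ball homeomorphically onto the complement of $*$. For
$x\in\tM$ and $(z,v)\in\tY$, put
\begin{equation}\label{F}
F_t(x,z,v)=
\begin{cases}
\kappa\Big(\theta(r_t,z),\ \dfrac1R\,\Phi\big(v-s(x,z)\big)\Big), &\|v-s(x,z)\|\leq R,\\[2mm]
*, &\|v-s(x,z)\|\geq R,
\end{cases}
\end{equation}
where $\kappa(\infty,\,\cdot\,)=*$. The two formulas agree on the overlap, because $\Phi$
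preserves norms. So $F_t$ is invariant, and continuous in all variables including $t$.

If $F_t(x,z,v)\neq*$, then $\|v-s(x,z)\|<R$ and $(x,z)\in\Lambda$. In that case
$v-s(x,z)\in V$, so $F_t$ takes its values in the finite-dimensional sphere
\[
S(\R\oplus\R^{k+m}\oplus W)=S^{k+l}.
\]
Moreover, all the $F_t$ are supported in
\[
\big\{(x,z,v) : (x,z)\in\overline\Lambda,\ v\in V,\ \|v-s(x,z)\|\leq R\big\}.
\]
This set is compact modulo $\Gamma$, and lies in $\tM\times\tY$ by Step 3. Thus the $F_t$
are test maps of equal degree. We shall show that $F_0$ has $(L,\epsilon)$-variation and
that $\deg F_1\neq0$.

\emph{Step 5: the variation of $F_0$.} Let $x,x'\in L$. If $F_0(x,z,v)$ and $F_0(x',z,v)$
are not both $*$, we may assume that $\|v-s(x,z)\|<R$. For $t=0$, the first formula in
\eqref{F} is valid on all of $\tM\times\tY$, and its entry $\theta(r(z,v),z)$ does not
involve $x$. By Lemma \ref{banach}(4) and \eqref{upper},
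\[
\|F_0(x,z,v)-F_0(x',z,v)\|\leq\frac\pi R\,(\delta R+C_\delta b)\leq2\pi\delta=\epsilon .
\]

\emph{Step 6: the degree of $F_1$.} Let $\Omega\subseteq\tM_k\times_\Gamma\tN$ be the open
set where $\theta(\iota(x),z)\neq\infty$. Then $\Omega\subseteq\Lambda/\Gamma$, so
$s(\Omega)\subseteq V$. Writing $B_V(R)$ for the open ball, the substitution $v=s(x,z)+w$
is an orientation-preserving open embedding
\[
\Omega\times B_V(R)\longrightarrow\tM_k\times_\Gamma\tY ,
\]
and $F_1=*$ outside its image. In these coordinates, $F_1$ is the product of the proper
maps
\[
\theta\circ(\iota\times1):\Omega\to\R^{k+m}\qquad\text{and}\qquad
R^{-1}\Phi:B_V(R)\to B_W(1),
\]
followed by $\kappa$. The first map has nonzero degree by Lemma \ref{param}, the second is
a homeomorphism, and $\kappa$ has degree $\pm1$. Hence $\deg F_0=\deg F_1\neq0$.
\end{proof}

\section{The Bott unitary and the vanishing of the degree}

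Here $\Gamma$ is an arbitrary countable group. We express the degree of a test map as an
index, and then compare this index with the higher index of $M$. Let $[M]_K\in K_k(M)$ be
the fundamental class given by the framing. For a $C^*$-algebra $A$, let
\[
\ind:K_j(C(M)\otimes A)\longrightarrow K_{j+k}(A)
\]
be the pairing with $[M]_K$ (Fact \ref{pairing}).

Fix a chart system $(c_i,g_i)_{i=1}^q$ for $\tM$. For $x\in\tM$, let $J(x)$ be the column
with entries $c_i(x)g_i(x)^{-1}\in\Cr$. Then $J^*J=1$ and $J(gx)=J(x)g^{-1}$. So $e=JJ^*$
is a projection in $M_q(C(M)\otimes\Cr)$, whose range is the Mishchenko bundle
$\tM\times_\Gamma\Cr$. By Fact \ref{mish},
\begin{equation}\label{assembly}
\mu(f_*[M]_K)=\ind[e].
\end{equation}

Let $F$ be a test map, and let $\beta:S^{k+l}\to U(\nu)$ be the isometric Bott generator
of Fact \ref{bott}. Consider the Hilbert bundle over $Y$ with fibres
$\ell^2(\tY_y)\otimes\C^\nu$, where $\tY_y$ is the fibre of $\tY$ over $y$. Let $B$ be the
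$C^*$-algebra of continuous fields of compact operators on this bundle that vanish at
infinity. It is Morita equivalent to $C_0(Y)$. The group $\Gamma$ acts on each fibre by a
multiple of the regular representation, so the \emph{reduced} algebra $\Cr$ acts on $B$ by
multipliers.

For $x\in\tM$, multiplication by $\beta(F(x,\cdot))$ is a unitary $u(x)\in1+B$. It depends
continuously on $x$, because $F(x,\cdot)$ is compactly supported in $\tY$, locally
uniformly in $x$. The invariance of $F$ gives $g\,u(x)\,g^{-1}=u(gx)$. Hence
\[
U(x)=1+J(x)\big(u(x)-1\big)J(x)^*
\]
is an invariant unitary-valued function on $\tM$, and defines a class
$[U]\in K_1(C(M)\otimes B)$.

\begin{lem}\label{index}
If $\ind[U]=0$ in $K_{k+1}(B)$, then $\deg F=0$.
\end{lem}

\begin{proof}
We show that the homomorphism
\[
K_{k+1}(B)\cong K_{k+1}(C_0(Y))\longrightarrow K_{k+1}(C_0(\R^l))\cong\mathbb Z
\]
sends $\ind[U]$ to $\deg F$, up to a sign that depends only on $k$ and $l$.

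Both integers are invariant under compactly supported homotopies of $F$. Make $F$ smooth,
and choose a regular value other than $*$. Its preimage is a finite subset of
$\tM_k\times_\Gamma\tY$, since the other components have smaller dimension. Expand a small
disc about this value over the sphere. Then $F$ equals $*$ outside finitely many disjoint
small open discs in $\tM_k\times_\Gamma\tY$, and has degree $\pm1$ on each of them. Both
$u$ and $U$ are now products with one factor for each disc. So we may assume that there is
a single disc $O$, and that it projects homeomorphically onto a disc
$O'\subseteq M_k\times Y$.

The spaces $J(x)(\delta_y\otimes\C^\nu)$, for $[x,y]\in O$, form a trivialized bundle of
rank $\nu$ over $O'$. The unitary $U$ acts on this bundle by $\beta\circ F$. It is the
identity on the orthogonal complement, and also outside $O'$. Thus $[U]$ is $\deg F$ times
the Bott class of $O'$, extended by zero. In $K_1(C_0(M\times\R^l))$, this Bott class is
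the exterior product of the Bott classes of a $k$-disc in $M_k$ and of $\R^l$. By Fact
\ref{pairing}, $\ind$ sends it to the Bott class of $\R^l$.
\end{proof}

\begin{prop}\label{vanish}
Suppose that $\mu(f_*[M]_K)=0$. Then there are a compact set $L\subseteq\tM$ and
$\epsilon>0$ such that every test map with $(L,\epsilon)$-variation has degree zero.
\end{prop}

\begin{proof}
Otherwise there are test maps $F_n$ of nonzero degree with $(L_n,1/n)$-variation, where
every compact subset of $\tM$ lies in $L_n$ for large $n$. Let $B_n$, $u_n$ and $U_n$ be
the associated objects, and fix $x_0\in\tM$. Since the Bott generators are isometric,
\begin{equation}\label{flat}
\|u_n(x)-u_n(x_0)\|\longrightarrow0\quad\text{uniformly on compact subsets of }\tM .
\end{equation}
Put $Q=\prod_nB_n\big/\bigoplus_nB_n$, and let $\mathbf u\in1+Q$ be the class of
$(u_n(x_0))_n$. The algebra $\Cr$ acts on $Q$ by multipliers. This action commutes with
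$\mathbf u$, by \eqref{flat} and the identity $g\,u_n(x_0)\,g^{-1}=u_n(gx_0)$. Let
$\mathcal S=C_0(\mathbb T\setminus\{1\})$, and let $t$ be the coordinate on the circle
$\mathbb T$. Since $\mathcal S$ is nuclear, we get a $*$-homomorphism
\[
\sigma:\Cr\otimes\mathcal S\longrightarrow Q,\qquad a\otimes\psi\longmapsto a\,\psi(\mathbf u).
\]

The $(i,j)$ entry of $U_n(x)-1$ is
\[
c_i(x)c_j(x)\,g_i(x)^{-1}\big(u_n(x)-1\big)g_j(x)
=\big(u_n(g_i(x)^{-1}x)-1\big)\,e_{ij}(x).
\]
The points $g_i(x)^{-1}x$ with $c_i(x)\neq0$ lie in a fixed compact set. So \eqref{flat}
gives
\[
\sup_{x}\big\|U_n(x)-1-(u_n(x_0)-1)\,e(x)\big\|\longrightarrow0 .
\]
In particular, the sequence $(U_n)$ is equicontinuous on $M$, and defines a class
\[
[\mathbf U]\in K_1\Big(C(M)\otimes\prod_nB_n\Big).
\]
The same estimate shows that its image in $K_1(C(M)\otimes Q)$ is
\[
[1+(\mathbf u-1)e]=(1\otimes\sigma)_*\big([e]\times[t]\big).
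\]
By naturality and \eqref{assembly}, the image of $\ind[\mathbf U]$ in $K_{k+1}(Q)$ is
\[
\pm\,\sigma_*\big(\mu(f_*[M]_K)\times[t]\big)=0 .
\]
By exactness, $\ind[\mathbf U]$ comes from
$K_{k+1}(\bigoplus_nB_n)=\bigoplus_nK_{k+1}(B_n)$. Its $n$-th coordinate $\ind[U_n]$
therefore vanishes for large $n$. Lemma \ref{index} gives $\deg F_n=0$ for these $n$, a
contradiction.
\end{proof}

\section{Proof of the main theorem}

It remains to put the two propositions together.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $a\in K_i(B\Gamma)$ has infinite order and that $\mu(a)$ has finite order.
Replacing $a$ by a multiple, we may assume that $\mu(a)=0$. By Fact \ref{framed}, after
passing to a further multiple, $a$ is the image of a finite sum of framed bordism classes
of distinct dimensions $j\equiv i\pmod 2$, each of infinite order. Let $k$ be the largest
of these dimensions. Then $a=f_*[M]_K$ for some $f:M\to B\Gamma$ as in Section 3, and
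$f_*[M_k]\neq0$ in $H_k(B\Gamma;\Q)$, again by Fact \ref{framed}.

Proposition \ref{vanish} gives a pair $(L,\epsilon)$ such that every test map with
$(L,\epsilon)$-variation has degree zero. Proposition \ref{exist} gives such a test map of
nonzero degree. This contradiction proves the theorem.
\end{proof}

\begin{rmk}
We used the homeomorphisms in Property $(H)$ only to know that $\dim V=\dim W$ and that
$\Phi:V\to W$ has nonzero degree. The same proof therefore applies when the restrictions
of the $\phi_p$ are merely maps of nonzero degree between spheres of equal dimension, as
in the rational Property $(H)$ of \cite{KY}.
\end{rmk}

\section{Appendix on homotopy theory and $K$-theory}

We state here the standard results quoted above. None of them concerns coarse embeddings
or Banach spaces. As usual, $K_*(B\Gamma)$ is $K$-homology with compact supports.

\begin{fact}[\cite{S}]\label{framed}
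For a CW complex $X$, taking fundamental classes gives isomorphisms
\[
\Omega^{\rm fr}_j(X)\otimes\Q\cong H_j(X;\Q)\qquad\text{and}\qquad
\bigoplus_{j\equiv i\ ({\rm mod}\ 2)}\Omega^{\rm fr}_j(X)\otimes\Q\cong K_i(X)\otimes\Q ,
\]
where $\Omega_*^{\rm fr}$ is stably framed bordism. Indeed, both are maps of homology
theories. They are isomorphisms for a point, by the Pontryagin--Thom construction and
Serre's finiteness theorem.
\end{fact}

\begin{fact}[\cite{S}]\label{serre}
Let $X$ be a finite pointed CW complex, let $n$ be odd, and let $\alpha\in H^n(X;\Q)$.
Then some pointed map $X\to S^n$ pulls the generator back to $c\,\alpha$ for an integer
$c\neq0$. This expresses the fact that an odd sphere is rationally an
Eilenberg--MacLane space.
\end{fact}

\begin{fact}[\cite{ABS}]\label{bott}
For odd $n$, a generator of $K^1(S^n)$ is represented by a map $\beta:S^n\to U(\nu)$ with
$\beta(*)=1$ and $\|\beta(\xi)-\beta(\xi')\|=\|\xi-\xi'\|$. One takes
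$\beta(\xi)=c(*)^{-1}c(\xi)$, where $c(\xi)$ is Clifford multiplication by $\xi$ from the
positive to the negative half-spinors of $\R^{n+1}$.
\end{fact}

\begin{fact}[\cite{K}]\label{pairing}
Let $M$ be as in Section 3, and let $[M]_K$ be the class of its Dirac operator. The
Kasparov product with $[M]_K$ gives homomorphisms
$\ind:K_j(C(M)\otimes A)\to K_{j+k}(A)$. They are natural for $*$-homomorphisms and Morita
equivalences in $A$, and they commute with exterior products up to the usual signs. For
non-separable $A$ one passes to the direct limit over separable subalgebras. For $A=\C$,
the Bott class of a positively oriented open $k$-disc in $M_k$ has index $1$.
\end{fact}

\begin{fact}[\cite{K,KP}]\label{mish}
The higher index $\mu(f_*[M]_K)$ is the pairing of $[M]_K$ with the class of the
Mishchenko bundle $\tM\times_\Gamma\Cr$ in $K_0(C(M)\otimes\Cr)$. This is Kasparov's
definition of $\mu$. Its agreement with the Baum--Connes assembly map for free actions is
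proved in \cite{KP}.
\end{fact}

\end{document}
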